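\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\tila}{\tilde{A}}
\newcommand{\grp}{\textup{GR}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\acons}[1]{\langle #1\rangle}
\newcommand{\econs}[1]{\langle #1\rangle_\veps}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
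\newtheorem{example}[theorem]{Example}

\title{Group separators are doubly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Place and Zeitoun gave an automata-theoretic characterization of the finite sets of regular languages that can be covered, or separated, by \emph{group languages}. The size of the group built in their proof is a tower of exponentials, whose height is cubic in the number $n$ of states of the input automata. We show that two exponentials suffice: over any alphabet, one may use a group of invertible binary matrices of dimension at most $8^n$. The proof is short and does not rely on earlier proofs of the characterization.

  We also show that two exponentials are needed, already for two input languages, and even if one only counts the states of a separating permutation automaton. The optimal size is thus $2^{2^{\Theta(n)}}$. Over two letters, the lower bound is $2^{2^{\Omega(n/\log^2 n)}}$.

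  Finally, we obtain an explicit form of the Ribes--Zalesskii product theorem, and we prove that covering by group languages is PSPACE-complete.
\end{abstract}

\section{Introduction}

\noindent
{\bf Context.} In the \emph{separation problem} for a class of languages, one is given two regular languages and looks for a member of the class that contains the first and avoids the second. \emph{Covering}~\cite{PZcov} is the corresponding problem for more than two inputs. An algorithm for these problems tells whether a separator exists. It need not tell how large this separator has to be, and this second question is the one we study.

\medskip\noindent
{\bf Group languages.} We consider the class \grp{} of languages recognized by finite groups, or equivalently by permutation automata. Decidability of \grp-covering follows from a theorem of Ash~\cite{Ash}, through a translation due to Almeida~\cite{Almeida}. Place and Zeitoun~\cite{PZ} found a direct proof. They transform each nondeterministic finite automaton (NFA) $\As$ into an automaton $\econs{\As}$, and show that the languages of $\As_1,\dots,\As_k$ are \grp-coverable exactly when $\econs{\As_1},\dots,\econs{\As_k}$ accept no common word.

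The test is efficient, but the group that justifies it is huge. For inputs with $n$ states in total, it is obtained by applying $n^3$ times an extension that turns a group $H$ into a group of order $|H|\cdot 2^{|H||A|}$, where $A$ is the alphabet. The complexity of covering was also left open in~\cite{PZ}, between co-NP and PSPACE.

\medskip\noindent
{\bf Connection with other fields.} Ash's theorem is equivalent to two other classical results (see~\cite{ABO} for a recent account). The first, conjectured by Pin and Reutenauer~\cite{PR} and proved by Ribes and Zalesskii~\cite{RZ}, says that an element lying outside a product of finitely generated subgroups of a free group still lies outside it in some finite quotient. The second is the theorem of Herwig and Lascar~\cite{HL} on extending partial automorphisms. The constructive proof of the product theorem by Auinger and Steinberg~\cite{AS} (see also~\cite{Zhai}) iterates an exponential extension as well, a number of times that grows with the number of subgroups. The proofs in~\cite{HL} are combinatorial, and we have not tried to extract bounds from them. We know of no elementary upper bound stated in the literature for \grp-separators, and of no doubly exponential lower bound. Good bounds are known in special cases, such as separating an element from one subgroup~\cite{Hall,LMP} or separating two words by a permutation automaton~\cite{Robson,XR}.

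\medskip\noindent
{\bf Contributions.} Let $\sigma(n)$ be the least number such that every \grp-coverable set of languages, given by NFAs with $n$ states in total over any alphabet, has a suitable cover recognized by a group of order at most $\sigma(n)$. We prove that for $n\geq 5$,
\[
  2^{2^{(n-4)/2}} \;\leq\; \sigma(n) \;\leq\; 2^{2^{6n}}.
\]
The upper bound (Theorem~\ref{thm:main}) strengthens the characterization of~\cite{PZ}, and reproves it along the way. The lower bound (Theorem~\ref{thm:lower}) holds for separation and for the number of states of permutation automata. It uses an alphabet of linear size. Over two letters we lose a factor $\log^2 n$ in the top exponent.

The upper bound has two steps. We first attach to each automaton a \emph{guide}: a permutation action on exponentially many points, along which every run can be followed. The starting point is allowed to depend on the run, and this freedom is what keeps the guide small. Guides are built by a recursion over intervals of strongly connected components, and their size is governed by the Catalan numbers. A single layer of linear algebra then combines the guides of all inputs. The first step alone yields a bound for the product theorem (Corollary~\ref{cor:rz}).

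Both steps borrow from earlier work. Extending partial symmetries to permutations by a counting argument is the method of Hall~\cite{Hall}, Hrushovski~\cite{Hru} and Herwig and Lascar~\cite{HL}. The second step is inspired by the parity arguments of~\cite{Auinger,PZ}, and by the classical use of unitriangular matrices to count subwords~\cite{Eilenberg}.

Lastly, we prove that \grp-covering is PSPACE-complete, even over two letters (Theorem~\ref{thm:pspace}). This answers the question of~\cite{PZ}. Here the essential fact is due to Birget, Margolis, Meakin and Weil~\cite{BMMW}: intersection problems remain hard for inverse automata.

\medskip\noindent
{\bf Organization.} Section~\ref{sec:prelim} fixes the terminology. We prove the upper bound in Section~\ref{sec:upper}, the lower bounds in Section~\ref{sec:lower}, and PSPACE-completeness in Section~\ref{sec:pspace}.

\section{Preliminaries}
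\label{sec:prelim}

\subsection{Languages, separation and covering}

Let $A$ be a finite alphabet. An NFA is written $\As=(Q,I,F,\delta)$ with $\delta\subseteq Q\times A\times Q$, and $L(\As)$ is its language. A \emph{permutation automaton} is a complete deterministic automaton in which every letter permutes the states. A \emph{group language} is a set $\alpha\inv(X)$, where $\alpha:A^*\to G$ is a morphism into a finite group and $X\subseteq G$. It is accepted by a permutation automaton with $|G|$ states, on which letters act by right multiplication.

A set of languages $\{L_1,\dots,L_k\}$ is \emph{\grp-coverable} if $A^*$ is a finite union of group languages, each of them disjoint from some $L_j$. We say that a morphism $\alpha:A^*\to G$ into a finite group \emph{splits} $\{L_1,\dots,L_k\}$ if no set $\alpha\inv(g)$ meets all of $L_1,\dots,L_k$. Finitely many group languages are always recognized by a common morphism. Hence, a set is \grp-coverable if and only if some morphism splits it. For $k=2$, this means that some group language \emph{separates} $L_1$ from $L_2$, \emph{i.e.}, contains $L_1$ and is disjoint from $L_2$. One may take $\alpha\inv(\alpha(L_1))$.

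\subsection{Automata-based construction}

Let $\tila=A\cup A\inv$, where $A\inv$ is a disjoint copy of $A$, and set $(a\inv)\inv=a$ and $\veps\inv=\veps$. Deleting factors $bb\inv$ with $b\in\tila$ for as long as possible turns a word of $\tila^*$ into its \emph{reduced form}. Two words have the same \emph{value} in the free group $\FG$ over $A$ when their reduced forms agree. We use the same symbol for a word and its value. A morphism from $A^*$ into a group extends uniquely to $\FG$.

We recall the construction of~\cite{PZ}. Given an NFA $\As$, the automaton $\acons{\As}$ is obtained by adding a transition $(r,a\inv,q)$ for every transition $(q,a,r)$ that lies inside a strongly connected component. The automaton $\econs{\As}$ has in addition an $\veps$-transition from $q$ to $r$ whenever some run of $\acons{\As}$ from $q$ to $r$ has a label of value~$1$. It is computable in polynomial time~\cite{PZ}. We let $R(\As)\subseteq\FG$ be the set of values of the words accepted by $\acons{\As}$.

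\begin{fact}\label{fct:values}
  For all NFAs $\As_1,\dots,\As_k$, the set $\bigcap_j L(\econs{\As_j})$ is empty if and only if $\bigcap_j R(\As_j)$ is empty.
\end{fact}

\begin{proof}
  The words accepted by $\econs{\As}$ are those obtained from a word accepted by $\acons{\As}$ by erasing disjoint factors of value~$1$. Erasing preserves the value, and the reduced form of a word can be obtained in this way.
\end{proof}

We shall also use automata over $\tila$ in which each $a\in A$ acts as a partial injection on the states, and $a\inv$ acts as its inverse. They are called \emph{inverse automata}. If a word labels a run in an inverse automaton, then its reduced form labels a run with the same endpoints.

\subsection{Binary alphabets}

Let $A=\{a_0,\dots,a_N\}$, and let $\eta:A^*\to\{0,1\}^*$ be the morphism given by $\eta(a_i)=0^i10^{N-i}$.

\begin{lemma}\label{lem:binary}
  The following properties hold.
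  \begin{enumerate}
    \item From an NFA for $L$ with $n$ states, one can compute in polynomial time an NFA for $\eta(L)$ with $(2N+1)n$ states.
    \item The set $\{L_1,\dots,L_k\}$ is \grp-coverable if and only if $\{\eta(L_1),\dots,\eta(L_k)\}$ is \grp-coverable.
    \item If a permutation automaton separates $\eta(L_1)$ from $\eta(L_2)$, then one with the same states separates $L_1$ from $L_2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For 1), take the states $Q\times\{-N,\dots,N\}$, with $I\times\{0\}$ initial and $F\times\{0\}$ final. The letter $0$ leads from $(q,t)$ to $(q,t+1)$ when $t<N$. The letter $1$ leads from $(q,i)$ to $(r,i-N)$ for each transition $(q,a_i,r)$.

  Composing with $\eta$ proves 3) and the ``if'' part of 2). Conversely, assume that $\alpha:A^*\to G$ splits $\{L_1,\dots,L_k\}$. Let $0$ and $1$ permute $G\times\mathbb{Z}/(N+1)\mathbb{Z}$ by sending $(g,t)$ to $(g,t+1)$ and to $(g\alpha(a_t),t+1)$, respectively. Then $\eta(w)$ sends $(1_G,0)$ to $(\alpha(w),0)$. Hence, this action splits $\{\eta(L_1),\dots,\eta(L_k)\}$.
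\end{proof}

\section{Covering with small groups}
\label{sec:upper}

\subsection{Statement}

We write $\GL_d(\Ftwo)$ for the group of invertible $d\times d$ matrices over the field with two elements. In the next theorem, the equivalence of the first two conditions is the result of~\cite{PZ}. The third condition is new.

\begin{theorem}\label{thm:main}
  Let $k\geq1$ and let $\As_1,\dots,\As_k$ be NFAs with $n$ states in total. The following are equivalent:
  \begin{enumerate}
    \item $\{L(\As_1),\dots,L(\As_k)\}$ is \grp-coverable.
    \item $\bigcap_{j\leq k} L(\econs{\As_j})=\emptyset$.
    \item $\{L(\As_1),\dots,L(\As_k)\}$ is split by a morphism $\alpha:A^*\to\GL_d(\Ftwo)$ with $d\leq 8^n$.
  \end{enumerate}
\end{theorem}

Since $|\GL_d(\Ftwo)|\leq 2^{d^2}$, we get $\sigma(n)\leq 2^{2^{6n}}$. For $k=2$, the theorem reads as follows.

\begin{corollary}
  Consider two NFAs with $n$ states in total. If a group language separates their languages, then so does one recognized by a group of order at most $2^{2^{6n}}$, hence by a permutation automaton with at most that many states.
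\end{corollary}

\subsection{Proof argument}

The implication $3)\Rightarrow1)$ is immediate.

\smallskip\noindent
{\bf Implication $1)\Rightarrow2)$.} We recall the argument of~\cite{PZ}. Suppose that 2) fails, and let $\alpha:A^*\to G$ be a morphism into a finite group. Fact~\ref{fct:values} gives $g\in\bigcap_jR(\As_j)$. For each $j$, take an accepting run of $\acons{\As_j}$ whose label has value $g$. If it uses an added transition $(r,a\inv,q)$, pick a word $y$ leading from $r$ to $q$ in $\As_j$, and replace this transition by a run on $y(ay)^{|G|-1}$. This word has image $\alpha(a)\inv$. We end up with $w_j\in L(\As_j)$ such that $\alpha(w_j)=\alpha(g)$. Thus, $\alpha$ does not split the languages.

\smallskip\noindent
{\bf Implication $2)\Rightarrow3)$.} A \emph{graded automaton} consists of a finite set of states $Q$, a set of transitions $\delta\subseteq Q\times(\tila\cup\{\veps\})\times Q$ and a surjective \emph{level} map $\lv:Q\to\{1,\dots,h\}$, subject to the following requirement. If $(q,b,r)\in\delta$, then $\lv(q)\leq\lv(r)$, and in case of equality $(r,b\inv,q)\in\delta$. For example, $\acons{\As}$ is graded once the strongly connected components of $\As$ are numbered in a topological order.

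Let $R(q,r)\subseteq\FG$ be the set of values of the labels of runs from $q$ to $r$. A \emph{guide} for a graded automaton is a finite set $Z$, with a right action of $\FG$ and a map $T:Z\to2^Q$, satisfying two properties.
\begin{itemize}
  \item \emph{Soundness.} Let $z\in Z$ and $b\in\tila\cup\{\veps\}$. If $q\in T(z)$, $r\in T(zb)$ and $\lv(q)\leq\lv(r)$, then $b\in R(q,r)$.
  \item \emph{Tracking.} For every run $q_0\xrightarrow{b_1}q_1\cdots\xrightarrow{b_\ell}q_\ell$, there is $z\in Z$ such that $q_t\in T(zb_1\cdots b_t)$ for all $0\leq t\leq\ell$.
\end{itemize}
We write $\Cat(h)=\frac1{h+1}\binom{2h}{h}$ for the $h$-th Catalan number.

\begin{proposition}\label{prop:guide}
  A graded automaton whose levels contain $n_1,\dots,n_h$ states has a guide with $\Cat(h)\prod_{i\leq h}(2n_i)$ points.
\end{proposition}

We postpone the proof to Section~\ref{sec:guides} and first deduce the implication. Write $\As_j=(Q_j,I_j,F_j,\delta_j)$. Let $h_j$ be the number of levels of $\acons{\As_j}$, and let $(Z_j,T_j)$ be its guide given by Proposition~\ref{prop:guide}. We define
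\[
  S=\prod_{j\leq k}Z_j
  \quad\text{and}\quad
  \Lambda=\prod_{j\leq k}\{1,\dots,h_j,\infty\}.
\]
The group $\FG$ acts on $S$ componentwise, and $\Lambda$ is ordered componentwise. Since $2t\leq2^t$ for all integers $t\geq1$, we have $(h_j+1)|Z_j|\leq\binom{2h_j}{h_j}2^{|Q_j|}\leq8^{|Q_j|}$. Hence, $d=|S\times\Lambda|$ is at most $8^n$.

A tuple $\bar q\in\prod_jQ_j$ is \emph{reachable} if there are $g\in\FG$ and $p_1\in I_1,\dots,p_k\in I_k$ such that $g\in R(p_j,q_j)$ for all $j$. It \emph{lies over} $v\in S$ if $q_j\in T_j(v_j)$ for all $j$. Its tuple of levels is denoted by $\lv(\bar q)\in\Lambda$. Applying soundness in each component gives the following fact.

\begin{fact}\label{fct:move}
  Let $v\in S$ and $b\in\tila\cup\{\veps\}$. Assume that $\bar q$ lies over $v$, that $\bar r$ lies over $vb$ and that $\lv(\bar q)\leq\lv(\bar r)$. If $\bar q$ is reachable, then so is $\bar r$.
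\end{fact}

We define $\chi:S\times\Lambda\to\Ftwo$. Let $\chi(v,\lambda)=1$ if $\lambda$ has an entry $\infty$, or if $\lambda=\lv(\bar q)$ for a reachable tuple $\bar q$ lying over $v$. Otherwise, let $\chi(v,\lambda)=0$.

We also need to round tuples up. The $j$-th entry of $\up{\lambda}{v}\in\Lambda$ is the least level $i\geq\lambda_j$ of a state in $T_j(v_j)$, or $\infty$ if there is none. In particular, $\up{\lambda}{v}\geq\lambda$. For every $b\in\tila$, we have
\begin{equation}\label{eq:round}
  \chi(v,\lambda)=1\ \Longrightarrow\ \chi(vb,\up{\lambda}{vb})=1.
\end{equation}
Indeed, either $\up{\lambda}{vb}$ has an entry $\infty$, or Fact~\ref{fct:move} applies.

\begin{lemma}\label{lem:nu}
  Let $v\in S$, $a\in A$, $\lambda\in\Lambda$ and $\nu=\up{\up{\lambda}{v}}{va}$. If $\chi(v,\lambda)\neq\chi(va,\lambda)$, then $\nu>\lambda$ and $\chi(va,\nu)=1$.
\end{lemma}

\begin{proof}
  By hypothesis, $\lambda$ has no entry $\infty$. Assume first that $\chi(v,\lambda)=1$. Then $\up{\lambda}{v}=\lambda$, and~\eqref{eq:round} gives $\chi(va,\nu)=1$. As $\chi(va,\lambda)=0$, we get $\nu\neq\lambda$.

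  Assume now that $\chi(va,\lambda)=1$. Applying~\eqref{eq:round} to $va$ and $b=a\inv$ gives $\chi(v,\up{\lambda}{v})=1$. As $\chi(v,\lambda)=0$, we get $\nu\geq\up{\lambda}{v}>\lambda$. A second use of~\eqref{eq:round} gives $\chi(va,\nu)=1$.
\end{proof}

Let $V$ be the vector space over $\Ftwo$ with basis $(e_{v,\lambda})$ indexed by $S\times\Lambda$. For $a\in A$, we define a linear map $\alpha(a)$, acting on the right, by
\[
  e_{v,\lambda}\,\alpha(a)=e_{va,\lambda}+\bigl(\chi(v,\lambda)+\chi(va,\lambda)\bigr)\,e_{va,\nu},
\]
where $\nu=\up{\up{\lambda}{v}}{va}$. By Lemma~\ref{lem:nu}, $\alpha(a)$ is the product of a permutation matrix and a unitriangular one. We thus obtain a morphism $\alpha:A^*\to\GL_d(\Ftwo)$. Extend $\chi$ to a linear form on $V$ by $\chi(e_{v,\lambda})=\chi(v,\lambda)$. Lemma~\ref{lem:nu} also shows that
\begin{equation}\label{eq:inv}
  \chi(\xi\,\alpha(w))=\chi(\xi)\quad\text{for all $\xi\in V$ and $w\in A^*$.}
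\end{equation}

It remains to show that $\alpha$ splits the languages when 2) holds. Suppose that there are words $w_j\in L(\As_j)$ with $\alpha(w_1)=\cdots=\alpha(w_k)$. For each $j$, fix a run on $w_j$ from some $p_j\in I_j$ to some $f_j\in F_j$, and let $z_j\in Z_j$ be a point that tracks it. Let $s=(z_1,\dots,z_k)$ and $\xi_0=e_{s,\lv(\bar p)}$. The tuple $\bar p$ is reachable and lies over $s$, so $\chi(\xi_0)=1$.

\begin{lemma}\label{lem:support}
  Let $j\leq k$, let $u$ be a prefix of $w_j$, and let $q$ be the state reached after $u$ in the chosen run. Then $\xi_0\,\alpha(u)$ is a sum of basis vectors $e_{su,\lambda}$ with $\lambda_j\leq\lv(q)$.
\end{lemma}

\begin{proof}
  This is clear for $u=\veps$. Assume that it holds for $u$, and let $(q,a,r)$ be the next transition of the run. Write $v=su$. By tracking, $q\in T_j(v_j)$ and $r\in T_j(v_ja)$. Let $\lambda_j\leq\lv(q)$. Then the $j$-th entry of $\up{\lambda}{v}$ is at most $\lv(q)\leq\lv(r)$. Therefore, the $j$-th entry of $\up{\up{\lambda}{v}}{va}$ is at most $\lv(r)$. Both terms of $e_{v,\lambda}\,\alpha(a)$ thus have the required form.
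\end{proof}

The vector $\xi=\xi_0\,\alpha(w_j)$ does not depend on $j$, and $\chi(\xi)=1$ by~\eqref{eq:inv}. Hence, $\xi$ contains a basis vector $e_{v,\lambda}$ with $\chi(v,\lambda)=1$. By Lemma~\ref{lem:support}, we have $v=sw_j$ and $\lambda_j\leq\lv(f_j)$ for \emph{every}~$j$. In particular, $\lambda$ has no entry $\infty$. So $\lambda=\lv(\bar q)$ for a reachable tuple $\bar q$ lying over $v$. By tracking, $\bar f$ also lies over $v$. Fact~\ref{fct:move} with $b=\veps$ shows that $\bar f$ is reachable. Thus $\bigcap_jR(\As_j)\neq\emptyset$, which contradicts 2) by Fact~\ref{fct:values}. This proves Theorem~\ref{thm:main}, given Proposition~\ref{prop:guide}.

\subsection{Construction of guides}
\label{sec:guides}

We prove Proposition~\ref{prop:guide}. Fix a graded automaton with state set $Q$, whose levels contain $n_1,\dots,n_h$ states. For every interval $J\subseteq\{1,\dots,h\}$, including the empty one, we fix a set $Z_J$ with
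\[
  |Z_J|=\Cat(|J|)\prod_{i\in J}(2n_i)\geq1.
\]
The guide will be carried by $Z=Z_{\{1,\dots,h\}}$. For $i\in J$, let $J_{<i}$ and $J_{>i}$ be the parts of $J$ below and above $i$. When $J\neq\emptyset$, the Catalan recurrence gives
\begin{equation}\label{eq:catalan}
  |Z_J|=\sum_{i\in J}2n_i\,|Z_{J_{<i}}|\,|Z_{J_{>i}}|.
\end{equation}

\smallskip\noindent
{\bf Frames.} A \emph{graded preorder} is a set $P$ with a preorder $\preceq$ and a map $\lv:P\to\{1,\dots,h\}$ such that:
\begin{itemize}
  \item at most $2n_i$ elements have level $i$;
  \item $p\preceq p'$ implies $\lv(p)\leq\lv(p')$;
  \item $p\preceq p'$ and $\lv(p)=\lv(p')$ imply $p'\preceq p$.
\end{itemize}
A \emph{$J$-triple} is a triple $(x,p,y)$ where $p\in P$ has level $i\in J$, $x\in Z_{J_{<i}}$ and $y\in Z_{J_{>i}}$. A \emph{frame} for $P$ assigns, for every interval $J$, an element $x[p]y\in Z_J$ to every $J$-triple. The interval will always be clear from the arguments. The frame must satisfy one axiom. Given two $J$-triples with $\lv(p)\leq\lv(p')$, the equality $x[p]y=x'[p']y'$ holds \emph{if and only if} $p\preceq p'$ and one of the following is true:
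\begin{enumerate}
  \item[(a)] $\lv(p)=\lv(p')$, $x=x'$ and $y=y'$;
  \item[(b)] $\lv(p)<\lv(p')$, and there is $m\in Z_{J'}$ such that $x'=x[p]m$ and $y=m[p']y'$, where $J'$ is the interval of levels strictly between $\lv(p)$ and $\lv(p')$.
\end{enumerate}
Note that (b) only involves intervals smaller than $J$. When $p\preceq p'$ have distinct levels, the axiom contains the associativity law
\begin{equation}\label{eq:assoc}
  x[p](m[p']y')=(x[p]m)[p']y'.
\end{equation}

\begin{example}
  Take $h=2$. Each element $p$ of level~$1$ occupies a copy of $Z_{\{2\}}$ inside $Z$, and each element $p'$ of level~$2$ occupies a copy of $Z_{\{1\}}$. The two copies share exactly one point if $p\preceq p'$, and they are disjoint otherwise.
\end{example}

We show that frames exist and are unique up to isomorphism.

\begin{lemma}\label{lem:exist}
  Every graded preorder has a frame.
\end{lemma}

\begin{proof}
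  We proceed by induction on $|J|$. There is nothing to do for $J=\emptyset$. Let $J\neq\emptyset$, and assume that the assignment is defined and satisfies the axiom on all smaller intervals. For $J$-triples $\tau,\tau'$, write $\tau\sim\tau'$ if the axiom requires them to receive the same element. This relation is reflexive and symmetric. By~\eqref{eq:catalan}, there are at most $|Z_J|$ triples. So it suffices to prove that $\sim$ is transitive: we may then send distinct classes to distinct elements of $Z_J$.

  Consider $\tau=(x,p,y)$, $\tau'=(x',p',y')$ and $\tau''=(x'',p'',y'')$ with $\lv(p)\leq\lv(p')\leq\lv(p'')$. We assume that two of the three pairs are related, and show that the third is.

  Suppose first that two \emph{related} triples have the same level. Their outer components are then equal and their middle components are equivalent for $\preceq$. By (a), these middle components are interchangeable on smaller intervals. Hence, the two triples are related to the same triples, and we are done.

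  From now on, related triples have distinct levels. The definitions are invariant under reversing both the levels and the preorder. Up to this symmetry, two cases remain.

  \smallskip\noindent
  {\it Case 1: $\tau\sim\tau'$ and $\tau'\sim\tau''$.} We have $p\preceq p'\preceq p''$, and there are $m,m'$ such that
  \[
    \begin{aligned}
      x'&=x[p]m, & y&=m[p']y',\\
      x''&=x'[p']m', & y'&=m'[p'']y''.
    \end{aligned}
  \]
  Let $m''=m[p']m'$. By~\eqref{eq:assoc} on smaller intervals, $x''=x[p]m''$ and $y=m''[p'']y''$. Thus, $\tau\sim\tau''$.

  \smallskip\noindent
  {\it Case 2: $\tau\sim\tau'$ and $\tau\sim\tau''$.} We have $p\preceq p'$, and there are $m,m''$ such that $x'=x[p]m$, $x''=x[p]m''$ and
  \[
    m[p']y'=y=m''[p'']y''.
  \]
  We apply the axiom to this equality, which takes place in the smaller interval $J_{>\lv(p)}$. It gives $p'\preceq p''$. If $\lv(p')=\lv(p'')$, it also gives $m=m''$ and $y'=y''$. Then $x'=x''$, and $\tau'\sim\tau''$. Otherwise, it gives $m'$ such that $m''=m[p']m'$ and $y'=m'[p'']y''$. By~\eqref{eq:assoc},
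  \[
    x''=x[p](m[p']m')=x'[p']m'.
  \]
  Again, $\tau'\sim\tau''$.
\end{proof}

\begin{lemma}\label{lem:unique}
  Let $x[p]y$ and $x\{p\}y$ denote two frames for the same graded preorder. There are permutations $\theta_J$ of the sets $Z_J$ such that, for every $J$-triple $(x,p,y)$ with $\lv(p)=i$,
  \[
    \theta_J(x[p]y)=\theta_{J_{<i}}(x)\,\{p\}\,\theta_{J_{>i}}(y).
  \]
\end{lemma}

\begin{proof}
  We use induction on $|J|$. The permutations already built for smaller intervals carry conditions (a) and (b) from the first frame to the second, and their inverses carry them back. So two $J$-triples receive the same element in the first frame if and only if their images do in the second. The formula therefore defines a partial injection from $Z_J$ to itself. As $Z_J$ is finite, it extends to a permutation.
\end{proof}

Given a frame, a \emph{row of $p$} is a subset of $Z$ of the form $\{x[p]y\mid y\in Z_{\{i+1,\dots,h\}}\}$, where $i=\lv(p)$ and $x\in Z_{\{1,\dots,i-1\}}$ is fixed. Every $p$ has at least one row, and rows are nonempty.

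\begin{fact}\label{fct:rows}
  In every frame, the following properties hold.
  \begin{enumerate}
    \item If a row of $p$ meets a row of $p'$ and $\lv(p)\leq\lv(p')$, then $p\preceq p'$.
    \item If $p\preceq p'$, then every row of $p$ contains a row of $p'$.
  \end{enumerate}
\end{fact}

\begin{proof}
  The first property is part of the axiom. The second follows from (a) if the levels are equal. Otherwise, choose any $m$. By~\eqref{eq:assoc}, the row of $p$ given by $x$ contains the row of $p'$ given by $x[p]m$.
\end{proof}

\smallskip\noindent
{\bf The action.} For all states $q,r,s$, we have $1\in R(q,q)$ and $R(q,r)R(r,s)\subseteq R(q,s)$. If $R(q,r)\neq\emptyset$, then $\lv(q)\leq\lv(r)$. If $q$ and $r$ have the same level, then $R(r,q)=R(q,r)\inv$. Consequently, $Q$ is a graded preorder for
\[
  q\preceq r\iff1\in R(q,r).
\]
Lemma~\ref{lem:exist} provides a frame for $Q$, which we call the \emph{reference frame}. For $z\in Z$, we let $T(z)$ be the set of states having a row that contains $z$ in this frame.

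Fix a letter $a\in A$. For the same reasons, $P_a=Q\times\{0,1\}$ is a graded preorder for $\lv(q,i)=\lv(q)$ and
\[
  (q,i)\preceq(r,i')\iff a^{i'-i}\in R(q,r).
\]
Choose a frame for $P_a$. For $i\in\{0,1\}$, the preorder induced on $Q\times\{i\}$ is that of $Q$. Restricting our frame to $Q\times\{i\}$ thus gives a frame for $Q$. By Lemma~\ref{lem:unique}, there is a permutation $\theta^i$ of $Z$ that maps the reference rows of each state $q$ bijectively onto the rows of $(q,i)$. We let $a$ act on $Z$ by
\[
  za=(\theta^1)\inv(\theta^0(z)).
\]
Doing so for every letter defines an action of $\FG$ on $Z$.

Consider $b\in\{a,a\inv\}$. Let $(i,i')=(0,1)$ if $b=a$, and $(i,i')=(1,0)$ if $b=a\inv$. In both cases, $\theta^i(z)=\theta^{i'}(zb)$ for all $z\in Z$. Moreover, $(q,i)\preceq(r,i')$ if and only if $b\in R(q,r)$.

\smallskip\noindent
{\bf Soundness.} Let $q\in T(z)$ and $r\in T(zb)$ with $\lv(q)\leq\lv(r)$. The point $\theta^i(z)=\theta^{i'}(zb)$ belongs to a row of $(q,i)$ and to a row of $(r,i')$. By Fact~\ref{fct:rows}, $(q,i)\preceq(r,i')$. Hence $b\in R(q,r)$. For $b=\veps$, we apply the same fact to the reference frame.

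\smallskip\noindent
{\bf Tracking.} Let $(q,b,r)$ be a transition and let $\rho$ be a reference row of $q$. We claim that $\rho b$ contains a reference row of $r$. For $b=\veps$, this is Fact~\ref{fct:rows}. Otherwise, $\theta^{i'}(\rho b)=\theta^i(\rho)$ is a row of $(q,i)$, and $(q,i)\preceq(r,i')$. By Fact~\ref{fct:rows}, it contains a row of $(r,i')$. Applying $(\theta^{i'})\inv$ proves the claim.

Now consider a run $q_0\xrightarrow{b_1}q_1\cdots\xrightarrow{b_\ell}q_\ell$. Starting from any row $\rho_0$ of $q_0$, the claim yields rows $\rho_t$ of $q_t$ such that $\rho_t\subseteq\rho_{t-1}b_t$. Choose $z\in Z$ with $zb_1\cdots b_\ell\in\rho_\ell$. Each $b_t$ acts as a permutation, so backward induction gives $zb_1\cdots b_t\in\rho_t$ for all $t$. This completes the proof of Proposition~\ref{prop:guide}.

\subsection{Connection with the Ribes--Zalesskii theorem}

A finitely generated subgroup $H$ of $\FG$ is the set of values of the loops at the base state of a finite inverse automaton, its \emph{Stallings graph}~\cite{Stallings}. Proposition~\ref{prop:guide} yields the product theorem of~\cite{RZ} with an explicit bound. As in Hall's theorem, the degree is linear in the length $|g|$ of the reduced form of $g$.

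\begin{corollary}\label{cor:rz}
  Let $H_1,\dots,H_k\leq\FG$ have Stallings graphs with $N_1,\dots,N_k$ states, and let $g\in\FG\setminus H_1\cdots H_k$. There is a morphism $\varphi$ from $\FG$ into a symmetric group of degree at most
  \[
    8^{k+1}\,N_1\cdots N_k\,(|g|+1)
  \]
  such that $\varphi(g)\notin\varphi(H_1)\cdots\varphi(H_k)$.
\end{corollary}

\begin{proof}
  We build a graded automaton. For $i\leq k$, level $i$ is the Stallings graph of $H_i$, with base state $o_i$. Level $k+1$ is a simple path spelling $g\inv$ from a state $o_{k+1}$ to a state $f$, together with the reverse transitions. We add the transitions $(o_i,\veps,o_{i+1})$. Then $R(o_1,f)=H_1\cdots H_kg\inv$ does not contain~$1$.

  Let $\varphi$ be the action on the guide of Proposition~\ref{prop:guide}, whose size obeys the stated bound. Suppose that an element of $R(o_1,f)$ acts trivially. Tracking gives $z$ with $o_1,f\in T(z)$. Soundness then gives $1\in R(o_1,f)$, a contradiction.
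\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Statement}

\begin{theorem}\label{thm:lower}
  For every $s\geq1$, there are two NFAs whose languages are separated by a group language, but by no permutation automaton with fewer than $2^{2^s}$ states. They can be chosen in either of the following ways:
  \begin{enumerate}
    \item over $s+1$ letters, with $2s+3$ states in total;
    \item over two letters, with $O(s\log^2(s+1))$ states in total.
  \end{enumerate}
\end{theorem}

Every group recognizing a separator then has order at least $2^{2^s}$. Taking $s=\lfloor(n-3)/2\rfloor$ gives $\sigma(n)\geq2^{2^{(n-4)/2}}$ for $n\geq5$.

\subsection{Proof argument}

Both constructions follow one scheme. Let $x_0,\dots,x_s$ be words, and let $B_1,\dots,B_s$ be languages such that $\{x_0,\dots,x_{j-1}\}^*\subseteq B_j$. We let $K$ be the union of all products
\[
  B_{j_1}x_{j_1}B_{j_2}x_{j_2}\cdots B_{j_t}x_{j_t}
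\]
with $t\geq0$ and $s\geq j_1>\cdots>j_t\geq1$. Our two languages are $Kx_0$ and $K$. The next lemma uses a variant of Zimin words~\cite{Zimin}.

\begin{lemma}\label{lem:fool}
  A permutation automaton that separates $Kx_0$ from $K$ has at least $2^{2^s}$ states.
\end{lemma}

\begin{proof}
  Define patterns by $W_0=\square$ and $W_j=W_{j-1}x_jW_{j-1}$. The pattern $W_s$ has $2^s$ slots $\square$. A \emph{filling} replaces each slot, independently, by $\veps$ or by $x_0$. Every filling of $W_{j-1}$ belongs to $B_j$. By induction on $j$, the part of a filling of $W_j$ that precedes any given slot therefore belongs to one of the products defining $K$, with all indices at most $j$.

  Take two distinct fillings of $W_s$, and look at the last slot where they differ. Up to exchanging them, they read $ux_0w$ and $u'w$ with $u,u'\in K$. The automaton accepts $ux_0$ and rejects $u'$, so these words lead to distinct states. As $w$ permutes the states, so do $ux_0w$ and $u'w$. There are $2^{2^s}$ fillings.
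\end{proof}

It remains to choose the words $x_j$ and the languages $B_j$ so that $K$ and $Kx_0$ have small NFAs $\As$ and $\Bs$ with $R(\As)\cap R(\Bs)=\emptyset$. Fact~\ref{fct:values} and Theorem~\ref{thm:main} then provide a separator.

\smallskip\noindent
{\bf Growing alphabet.} Let $A=\{a_0,\dots,a_s\}$, $x_j=a_j$ and $B_j=\{a_0,\dots,a_{j-1}\}^*$. The states of $\As$ are $0,\dots,s$. All are initial and only $0$ is final. For all $i<j$, there are transitions $(j,a_i,j)$ and $(j,a_j,i)$. To get $\Bs$, we add an $a_0$-transition from $0$ to a new state, which becomes the only final one. This makes $2s+3$ states in total.

A word accepted by $\acons{\As}$ has the form $g_1a_{j_1}\cdots g_ta_{j_t}$ with $j_1>\cdots>j_t\geq1$, where $g_r$ only uses letters of index less than $j_r$ and their inverses. Reducing each $g_r$ gives a reduced word. This word is empty or ends with some $a_j$, $j\geq1$. Appending $a_0$ keeps it reduced. Hence, the reduced forms in $R(\Bs)$ end with $a_0$ and those in $R(\As)$ do not.

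\smallskip\noindent
{\bf Fixed alphabet.} By Lemma~\ref{lem:binary}, we may work over $\{0,1,\#\}$. Let $\ell=\lceil\log_2(s+1)\rceil$. For $0\leq j\leq s$, let $u_j$ be the $\ell$-bit expansion of $j$, most significant bit first. We let $x_j=u_j\#u_j\rev$, where $u\rev$ is the mirror image of $u$.

For $1\leq j\leq s$, we define an automaton $\Cs_j$ that compares its input with $u_j$ and remembers where they first differ. Its first half has states $(t,c)$ with $0\leq t\leq\ell$ and $|c|\leq t$. For $t<\ell$, the transitions are as follows.
\begin{itemize}
  \item If $c\neq0$, both bits lead from $(t,c)$ to $(t+1,c)$.
  \item From $(t,0)$, the $(t+1)$-th bit of $u_j$ leads to $(t+1,0)$. The other bit leads to $(t+1,t+1)$ if it is $1$, and to $(t+1,-t-1)$ if it is $0$.
\end{itemize}
Write $o_j=(0,0)$. The word $u_i$ leads from $o_j$ to a state $(\ell,c)$, where $c$ has the sign of $i-j$. The second half has a copy $q'$ of each state $q$, with $o_j'=o_j$, and a transition $(r',b,q')$ for each transition $(q,b,r)$ above. Finally, $\#$ leads from $(\ell,c)$ to $(\ell,c)'$ for each $c<0$.

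Every letter acts as a partial injection. Adding the reverse of every transition thus gives an inverse automaton $\hat\Cs_j$. We let $B_j$ be the set of labels of loops at $o_j$ in $\Cs_j$. It contains $x_i$ for all $i<j$, as required.

The NFA $\As$ consists of $\Cs_1,\dots,\Cs_s$ and a state $o_0$. For each $j\geq1$, we add a fresh path spelling $x_j$ from $o_j$, whose last transition may go to any $o_i$ with $i<j$. The states $o_0,\dots,o_s$ are initial, and $o_0$ is final. To get $\Bs$, we append at $o_0$ a path spelling $x_0$, whose end becomes the only final state. These NFAs recognize $K$ and $Kx_0$, and have $O(s\ell^2)$ states.

Every cycle of these NFAs stays inside some $\Cs_j$. So a nonempty word accepted by $\acons{\As}$ or $\acons{\Bs}$ has the form $g_1x_{j_1}\cdots g_tx_{j_t}$ with $j_1>\cdots>j_t$. Here, $g_r$ labels a loop at $o_{j_r}$ in $\hat\Cs_{j_r}$ if $j_r\geq1$, and $g_r=\veps$ if $j_r=0$. Moreover, $j_t\geq1$ for $\acons{\As}$ and $j_t=0$ for $\acons{\Bs}$. Write this word as $y_0\#y_1\cdots\#y_t$, where $y_0=g_1u_{j_1}$, $y_t=u_{j_t}\rev$ and
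\[
  y_r=u_{j_r}\rev\,g_{r+1}\,u_{j_{r+1}}\qquad(0<r<t).
\]
We claim that the reduced form of $y_r$ does not end with $\#\inv$, and does not begin with $\#\inv$ when $r\geq1$. If $r=t$ or $j_{r+1}=0$, then $y_r$ only contains bits. Otherwise, $y_r$ labels a run of $\hat\Cs_{j_{r+1}}$ that ends in $(\ell,0)$. When $r\geq1$, this run starts in a state $(\ell,c)'$ with $c>0$, because $j_r>j_{r+1}$. The reduced form of $y_r$ labels a run with the same endpoints. No $\#$-transition touches $(\ell,0)$ or $(\ell,c)'$, which proves the claim.

Reducing each $y_r$ therefore yields the reduced form of the whole word, and this form ends with $\#u_{j_t}\rev$. It follows that the reduced forms in $R(\Bs)$ end with $\#u_0\rev$ and those in $R(\As)$ do not. Theorem~\ref{thm:lower} is proved.

\section{Complexity of covering}
\label{sec:pspace}

\begin{theorem}\label{thm:pspace}
  Deciding whether the languages of finitely many NFAs form a \grp-coverable set is PSPACE-complete, even over a two-letter alphabet.
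\end{theorem}

Membership in PSPACE was shown in~\cite{PZ}: Condition~2 of Theorem~\ref{thm:main} is an intersection problem for automata of polynomial size. Hardness can be derived from the results of~\cite{BMMW} on inverse automata. We give a direct reduction, which uses the standard idea of running a deterministic machine in both directions~\cite{LP}.

\begin{proof}[Proof of hardness]
  By Lemma~\ref{lem:binary}, we may use an alphabet of polynomial size. Fix a deterministic linear bounded machine with a PSPACE-complete language. Its configurations on a given input are words of some length $k$ over a fixed alphabet $\Gamma$, in which exactly one symbol carries the head and the control state. We may assume that each step rewrites two adjacent symbols by a rule $\gamma\gamma'\to\beta\beta'$, with one head on each side. We may also assume that there is a single accepting configuration of length $k$, and that it has no successor.

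  We build NFAs $\As_1,\dots,\As_k$ with state set $\Gamma$. The initial and final states of $\As_j$ are the $j$-th symbols of the initial and accepting configurations. For each $i<k$ and each rule $\gamma\gamma'\to\beta\beta'$, there are two letters $a$ and $\bar a$. The letter $a$ has the single transition $(\gamma,a,\beta)$ in $\As_i$, the single transition $(\gamma',a,\beta')$ in $\As_{i+1}$, and a loop on every state of the other NFAs. The transitions of $\bar a$ are those of $a$, reversed.

  The NFAs accept a common word if and only if the initial and accepting configurations are joined by a sequence of forward and backward steps. By determinism, such steps preserve the property of eventually reaching the accepting configuration. Hence, $\bigcap_jL(\As_j)\neq\emptyset$ if and only if the machine accepts.

  It remains to check that $\bigcap_jL(\As_j)$ is nonempty if and only if $\bigcap_jR(\As_j)$ is. One direction is clear. For the other, note that every letter acts as a partial injection, and that every transition lies inside a strongly connected component. Each $\acons{\As_j}$ is thus an inverse automaton. If $g\in\bigcap_jR(\As_j)$, they all accept the reduced form of $g$. Replacing each $a\inv$ by $\bar a$ and each $\bar a\inv$ by $a$ gives a word accepted by all the $\As_j$.

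  By Fact~\ref{fct:values} and Theorem~\ref{thm:main}, the languages are \grp-coverable if and only if the machine rejects. Since PSPACE is closed under complement, we are done.
\end{proof}

\section{Conclusion}

For NFAs with $n$ states, the worst-case size of a smallest separator or cover by group languages is $2^{2^{\Theta(n)}}$. This holds whether one measures groups or permutation automata. Deciding whether a cover exists is PSPACE-complete.

Two finer questions remain. We have only located the constant in the top exponent between $1/2$ and $6$. Moreover, over a fixed alphabet, our bounds on the top exponent are $\Omega(n/\log^2n)$ and $O(n)$, and we do not know its exact order.

\end{document}
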